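# A short proof of state evolution for gradient descent, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Xu proved a non-asymptotic state evolution theorem, entrywise and averaged, for proximal gradient descent and its debiased statistics under designs with independent sub-Gaussian entries. We give a short, self-contained proof of the whole theorem. We write the trajectory as one causal fixed-point equation, mute one coordinate, and linearize once. In the smooth case this improves the error from $n^{-1/c_t}$ to the optimal $n^{-1/2}$. The Lipschitz case follows because state evolution is the same algorithm run with a bounded operator in place of the random matrix.

## 1. The theorem and earlier proofs

### 1.1 Statement

Let $K,\Lambda\ge2$ and $1/K\le m/n\le K$. Let $A\in\mathbb R^{m\times n}$ be such that the entries of $\sqrt n A$ are independent and centered, with variance one and sub-Gaussian norm at most $K$. The signal $\mu_*$, the initial point $\mu^0$ and the noise $\xi$ are fixed. Put $L_\mu=1+\|\mu^0\|_\infty+\|\mu_*\|_\infty$. The algorithm of [HX] is
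$$
\mu^s=P_s\Big(\mu^{s-1}-\eta_{s-1}A^\top\partial_1\mathsf L_{s-1}\big(A\mu^{s-1},\mathcal F(A\mu_*,\xi)\big)\Big),\qquad 1\le s\le t .
$$
All nonlinear maps act coordinatewise and may vary with the coordinate. Set $\mu^{-1}=\mu_*$ and $h_{s,k}(a,b)=-\eta_{s-1}\partial_1\mathsf L_{s-1;k}(a,\mathcal F(b,\xi_k))$. The algorithm becomes
$$
u^s=A\mu^{s-1}\ \ (s\ge0),\qquad v^s=A^\top h_s(u^s,u^0),\qquad \mu^s=P_s(\mu^{s-1}+v^s).
$$

We assume that all $P_{s,\ell}$ and $h_{s,k}$ are bounded by $\Lambda^2$ at the origin, and that one of the following holds.

- **(S)** They are $C^3$, with all partial derivatives of orders $1,2,3$ bounded by $\Lambda^2$.
- **(L)** They are $\Lambda^2$-Lipschitz.

These cover the hypotheses of parts (1) and (2) of [HX, Theorem 2.2], respectively.

**State evolution** [HX, Definition 2.1]. Start from $\Omega_{-1,\ell}=\mu_{*,\ell}$ and $\Omega_{0,\ell}=\mu^0_\ell$, and define
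$$
\begin{aligned}
&\Theta_{s,k}(z)=z^s+\sum_{r=1}^{s-1}\rho_{s-1,r}\Upsilon_{r,k}(z),\qquad \Upsilon_{s,k}(z)=h_{s,k}(\Theta_{s,k}(z),z^0),\\
&\Omega_{s,\ell}(w)=P_{s,\ell}\Big(\Omega_{s-1,\ell}(w)+w^s+\sum_{r=0}^s\tau_{s,r}\Omega_{r-1,\ell}(w)\Big).
\end{aligned}\tag{1}
$$
The coefficients and the centered Gaussian vectors $\mathfrak Z=(\mathfrak Z^0,\dots,\mathfrak Z^t)$ and $\mathfrak W=(\mathfrak W^1,\dots,\mathfrak W^t)$ are given recursively by
$$
\begin{aligned}
\mathbb E\,\mathfrak Z^s\mathfrak Z^r&=\frac1n\sum_{\ell\le n}\mathbb E(\Omega_{s-1,\ell}\Omega_{r-1,\ell})(\mathfrak W),&
\rho_{s,r}&=\frac1n\sum_{\ell\le n}\mathbb E\,\partial_r\Omega_{s,\ell}(\mathfrak W),\\
\mathbb E\,\mathfrak W^s\mathfrak W^r&=\frac1n\sum_{k\le m}\mathbb E(\Upsilon_{s,k}\Upsilon_{r,k})(\mathfrak Z),&
\tau_{s,r}&=\frac1n\sum_{k\le m}\mathbb E\,\partial_r\Upsilon_{s,k}(\mathfrak Z).
\end{aligned}\tag{2}
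$$
Our $\tau_{s,0}$ is the information parameter $\delta_s$ of [HX].

**Expected derivatives.** Under (L), the derivatives in (2) may fail to exist on the support of a degenerate Gaussian. We read them through Gaussian integration by parts, as [HX, §2.2.3] does for $\delta_s$. For Lipschitz $\varphi$ and $G\sim\mathcal N(0,C)$, the symbol $\mathbb E\nabla\varphi(G)$ stands for a vector $b$ with
$$
|b|\le\operatorname{Lip}\varphi,\qquad \mathbb E[G\varphi(G)]=Cb. \tag{3}
$$
If $\varphi$ is almost surely differentiable at $G$, the usual expected gradient satisfies (3). Under (S) we always use it. In general, any limit point of the expected gradients of mollifications of $\varphi$ satisfies (3). Under (L), our result holds for every choice satisfying (3).

Conditional expectations in a centered Gaussian family are linear, so (3) implies
$$
\mathbb E\big[\gamma\,(\varphi(G)-b\cdot G)\big]=0\quad\text{for every centered $\gamma$ jointly Gaussian with }G. \tag{4}
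$$
In particular, appending unused arguments to $\varphi$, with coefficient zero, preserves (3).

**Observables.** The debiased statistics are
$$
Z^{s-1}=u^s-\sum_{r=1}^{s-1}\rho_{s-1,r}h_r(u^r,u^0),\qquad W^s=v^s-\sum_{r=0}^s\tau_{s,r}\mu^{r-1}.
$$
Regard the row indices $k\in[m]$ and the column indices $\ell\in[n]$ as disjoint. With $s$ running over $1,\dots,t$, put
$$
\begin{aligned}
o_k&=\big((u^s_k,Z^{s-1}_k)_s,\,u^0_k\big),& \bar o_k&=\big((\Theta_{s,k}(\mathfrak Z),\mathfrak Z^s)_s,\,\mathfrak Z^0\big),\\
o_\ell&=\big((\mu^s_\ell,W^s_\ell)_s,\,\mu_{*,\ell}\big),& \bar o_\ell&=\big((\Omega_{s,\ell}(\mathfrak W),\mathfrak W^s)_s,\,\mu_{*,\ell}\big).
\end{aligned}
$$

**Theorem 1.** *Let $\mathcal I$ be $[m]$ or $[n]$. Let $\mathfrak p,q\in\mathbb N$, $\Lambda_\Psi\ge2$ and $M=K\Lambda\Lambda_\Psi L_\mu$. For functions $\Psi_i:\mathbb R^{2t+1}\to\mathbb R$, set*
$$
\mathrm{Err}=\Big\|\frac1{|\mathcal I|}\sum_{i\in\mathcal I}\big(\Psi_i(o_i)-\mathbb E\Psi_i(\bar o_i)\big)\Big\|_{L^q}.
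$$
*There is $c=c(t,\mathfrak p,q)$ such that the following hold.*

*(a) Assume (S). If each $\Psi_i$ is $C^2$, with partial derivatives of orders $0,1,2$ bounded by $\Lambda_\Psi(1+|z|)^{\mathfrak p}$, then*
$$
\max_{i\in\mathcal I}|\mathbb E\Psi_i(o_i)-\mathbb E\Psi_i(\bar o_i)|+\mathrm{Err}\le M^cn^{-1/2}.
$$

*(b) Assume (L). If $|\Psi_i(z)-\Psi_i(z')|\le\Lambda_\Psi(1+|z|+|z'|)^{\mathfrak p-1}|z-z'|$ for all $i,z,z'$, then $\mathrm{Err}\le M^cn^{-1/c}$.*

Part (a) contains [HX, Theorem 2.2(1)], which has $C^3$ test functions and the rate $n^{-1/c}$. Part (b) is [HX, Theorem 2.2(2)].

### 1.2 Earlier proofs

The only earlier proof of the full statement that I know runs through three papers.

1. Bao, Han and Xu [BHX] prove entrywise state evolution for approximate message passing (AMP) with Gaussian matrices. They use leave-one-out and a recursive cancellation of traces of matrix polynomials.
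2. Han [H] reduces general first-order methods to AMP. He passes to non-Gaussian matrices by Lindeberg replacement, controlling derivatives of the iterates up to third order by a recursive leave-$k$-out method.
3. Han and Xu [HX] specialize Han's theorems to gradient descent.

The resulting rate is $n^{-1/c_0^t}$, up to logarithms. The rate $n^{-1/2}$, again up to logarithms, was known for the universality step [H]. It was also known for one-time marginals of Gaussian AMP with variances bounded below [BHX].

The most direct earlier argument for non-Gaussian matrices is the rigorous dynamical cavity method of Dandi, Gamarnik, Pernice and Zdeborová [DGPZ]. It avoids AMP. It rests on bounds for mixed partial derivatives of the iterates in the matrix entries and fields, organized by an associated graph, and on a Lindeberg argument. Its theorem is asymptotic and assumes i.i.d. entries and initial data.

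Other routes are Gaussian conditioning [Bo, BM, CCM, GTMKZ], Gaussian coupling [R], moment and diagram expansions [BLM, JP], and interpolation [CL]. Those results either require a Gaussian matrix or do not give the quantitative entrywise statement above.

### 1.3 What is new

The contributions are the proof and, in part (a), the rate $n^{-1/2}$ with $C^2$ test functions, no logarithms and no nondegeneracy assumption. Three observations make the proof short.

- **One stability inequality.** The whole trajectory solves a causal equation $x=Jf(x)$, so one deterministic inequality (Lemma 2) handles every perturbation.
- **One linearization.** The first-order response to muting one coordinate gives the cavity equation, a closed equation for the Onsager matrices, and concentration (Lemmas 6 and 7). No derivative in a matrix entry and no higher-order response is estimated. There is no Gaussian comparison matrix, reduction to AMP, or combinatorics.
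- **One bounded operator.** State evolution solves $X=\mathcal Jf(X)$ for a bounded operator $\mathcal J$ that does not depend on $f$ (Lemma 8). Lemma 2 therefore also shows that it is stable under smoothing.

The rate in (a) is optimal. Take $\mu_*=(1,\dots,1)$ and let $\sqrt nA$ have i.i.d. entries with third moment $m_3\ne0$. Then $\mathbb E(u^0_k)^3=m_3n^{-1/2}$, whereas $\mathbb E(\mathfrak Z^0)^3=0$. Also, $m^{-1}\sum_ku^0_k$ has variance $1/m$. As in [HX, Theorem 2.2], we do not track the dependence of $c$ on $t$.

Several ideas are borrowed. Expanding around a removed coordinate is the cavity method [MPV], used rigorously in [BHX, DGPZ]. The equation for the Onsager matrices imitates the self-consistent resolvent equation of random matrix theory [P]. Lemma 4 is a standard Stein-type interpolation, with one derivative gained from Gaussian smoothing as in [CM]. The limit of a random matrix is viewed as a bounded operator in [YL].

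Beyond elementary probability and calculus, we quote only Burkholder's inequality and the standard bound on the norm of a random matrix.

## 2. One fixed-point equation

We write $|\cdot|$ for the Euclidean or Hilbert norm, which for matrices is the Frobenius norm. We write $\|\cdot\|$ for the operator norm. Superscripts denote time.

Let $H$ be a Hilbert space. A map $F:H^T\to H^T$ is *causal* if its $s$-th component depends only on the first $s-1$ arguments.

**Lemma 2.** *If $F$ is causal and $\lambda$-Lipschitz, then $\mathrm{id}-F$ is a bijection, and*
$$
|z-z'|\le(1+\lambda)^T\,|(\mathrm{id}-F)(z)-(\mathrm{id}-F)(z')|.
$$

*Proof.* The equation $z=h+F(z)$ determines $z$ one component at a time. Starting from $0$, each step of the iteration $z\mapsto h+F(z)$ makes one more component correct. So the solution is the $T$-th iterate, which is $(1+\lambda+\dots+\lambda^{T-1})$-Lipschitz in $h$. ∎

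For linear $F$, the inverse is the finite sum $\sum_{k<T}F^k$.

**Systems.** Let $L\ge2$. Let $J$ be a symmetric $N\times N$ matrix with zero diagonal. Its entries above the diagonal are independent and centered, with sub-Gaussian norm at most $L/\sqrt N$. Put $S_{ij}=\mathbb EJ_{ij}^2\le L^2/N$.

For each *site* $i\in[N]$, let $f_i:\mathbb R^T\to\mathbb R^T$ be causal and $L$-Lipschitz, with $|f_i(0)|\le L$. Let $x=(x_i)\in(\mathbb R^T)^N$ be the solution of
$$
x_i=\sum_jJ_{ij}f_j(x_j),\qquad\text{in short }\ x=Jf(x).
$$
Here and below, $J$ acts as $J\otimes I_T$. The system is *smooth* if each $f_i$ is $C^3$ with second and third partial derivatives bounded by $L$.

**Conventions.** A function $\psi$ is *tame* if it is $C^2$ and its partial derivatives of orders $0,1,2$ are bounded by $L^d(1+|z|)^d$ for a fixed exponent $d$. Constants $c$ may change from line to line and depend only on $T$, $d$ and the moment order $q$.

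We write $Y\prec\beta$, or $Y=O_\prec(\beta)$, if
$$
\big\||Y|\big\|_{L^q}\le L^c\beta\qquad\text{for every }q\ge 1,
$$
uniformly in all site indices. This notation hides no factor depending on $N$. Such bounds add by Minkowski's inequality and multiply by Hölder's. If $Y_j\prec\beta$ for all $j\in[N]$, then $|(Y_j)_j|\prec\beta\sqrt N$.

**State evolution of a system.** Define $T\times T$ matrices $B_i$ and $C_i$, with $B_i$ strictly lower triangular, by
$$
\begin{gathered}
\Gamma_i=(\mathrm{id}-B_if_i)^{-1},\qquad \varphi_i=f_i\circ\Gamma_i,\qquad G_i\sim\mathcal N(0,C_i),\qquad X_i=\Gamma_i(G_i),\\
C_i=\sum_jS_{ij}\,\mathbb E\,\varphi_j(G_j)\varphi_j(G_j)^\top,\qquad B_i=\sum_jS_{ij}\,\mathbb E\,D\varphi_j(G_j).
\end{gathered}\tag{5}
$$
Thus $X_i=G_i+B_if_i(X_i)$. For nonsmooth systems, the expected gradient of $\varphi_j^s$, a function of $s-1$ variables, is read as in (3).

Definition (5) is a recursion. The first $s$ components of $\varphi_j(G_j)$ involve only the leading $(s-1)\times(s-1)$ blocks of $B_j$ and $C_j$. They determine the leading $s\times s$ blocks. Since $\sum_jS_{ij}\le L^2$, Lemma 2 turns a bound $L^c$ on the former blocks into a bound $L^{c'}$ on the latter. Hence
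$$
|B_i|+|C_i|+|\Gamma_i(0)|+\operatorname{Lip}\Gamma_i\le L^c,\qquad X_i\prec1. \tag{6}
$$
For a smooth system, the first two derivatives of $\Gamma_i$ are also bounded by $L^c$. Indeed, $\Gamma_i$ is produced by the $T$ iteration steps in the proof of Lemma 2.

**Theorem 3.** *(a) For a smooth system and tame functions $\psi_i$,*
$$
\mathbb E\psi_i(x_i)-\mathbb E\psi_i(X_i)\prec N^{-1/2}, \tag{7}
$$
$$
\frac1N\sum_i\big(\psi_i(x_i)-\mathbb E\psi_i(X_i)\big)\prec N^{-1/2}. \tag{8}
$$

*(b) For any system, if $|\psi_i(z)-\psi_i(z')|\le L^d(1+|z|+|z'|)^d|z-z'|$, then the left side of (8) has $L^q$ norm at most $L^cN^{-1/c}$.*

*Proof of Theorem 1 from Theorem 3.* Take
$$
N=m+n,\qquad T=2t+1,\qquad J=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}.
$$
Write points of $\mathbb R^T$ as $(u,v)$, with the coordinates ordered in time as $u^0,u^1,v^1,u^2,v^2,\dots,u^t,v^t$. Define
$$
\pi_{-1,\ell}=\mu_{*,\ell},\qquad \pi_{0,\ell}=\mu^0_\ell,\qquad \pi_{s,\ell}(v)=P_{s,\ell}(\pi_{s-1,\ell}(v)+v^s).
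$$
At row sites $k$ and column sites $\ell$, put
$$
f_k(u,v)=\big(0,(h_{s,k}(u^s,u^0))_{s=1}^t\big),\qquad f_\ell(u,v)=\big((\pi_{s-1,\ell}(v))_{s=0}^t,\,0\big).
$$
These maps are causal. They form a system with $L=M^{c(t)}$, which is smooth under (S). Its solution is the gradient descent trajectory: $x_k=(u_k,0)$, $x_\ell=(0,v_\ell)$ and $\mu^s_\ell=\pi_{s,\ell}(v_\ell)$.

Let $B_k$ have the entry $\rho_{s-1,r}$ in position $(u^s,v^r)$ for $1\le r<s$. Let $B_\ell$ have the entry $\tau_{s,r}$ in position $(v^s,u^r)$ for $0\le r\le s$. Set all other entries to zero, and take $G_k=(\mathfrak Z,0)$ and $G_\ell=(0,\mathfrak W)$.

By (1), the $u^s$-component of $\Gamma_k(z,w)$ is $\Theta_{s,k}(z)$. Also, $\pi_{s,\ell}$ evaluated at the $v$-part of $\Gamma_\ell(z,w)$ is $\Omega_{s,\ell}(w)$. Therefore
$$
\varphi_k(z,w)=\big(0,(\Upsilon_{s,k}(z))_s\big),\qquad \varphi_\ell(z,w)=\big((\Omega_{s-1,\ell}(w))_s,\,0\big).
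$$
Since $S_{k\ell}=1/n$, the equations (5) are exactly (2).

The debiased statistics at site $i$ are components of $x_i-B_if_i(x_i)$, while $X_i-B_if_i(X_i)=G_i$. So $o_i=\mathcal O_i(x_i)$ and $\bar o_i=\mathcal O_i(X_i)$ for one deterministic map $\mathcal O_i$. By (6), its value at $0$ and its Lipschitz constant are at most $L^c$. Under (S), so are its second derivatives. Now apply Theorem 3 with $\psi_i=(N/|\mathcal I|)\,\Psi_i\circ\mathcal O_i$ for $i\in\mathcal I$, and $\psi_i=0$ otherwise. ∎

## 3. Standard tools

We quote two results.

- **Burkholder's inequality** [Bu], combined with Minkowski's. For martingale differences $Y_j$ and $q\ge2$, we have $\|\sum_jY_j\|_{L^q}^2\le c_q\sum_j\|Y_j\|_{L^q}^2$.
- **The norm bound** [V, Corollary 4.4.8]. For a universal $c_0$ and all $z>0$, we have $\mathbb P\big(\|J\|>c_0L(1+z/\sqrt N)\big)\le4e^{-z^2}$. Hence $\|J\|\prec1$.

Let $a$ be a row of $J$, and put $\sigma_j^2=\mathbb Ea_j^2$. If a vector or matrix $b$ is independent of $a$ and $|b|\prec\beta$, then
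$$
\sum_ja_jb_j\prec\frac\beta{\sqrt N},\qquad \sum_{j,k}a_ja_kb_{jk}-\sum_j\sigma_j^2b_{jj}\prec\frac\beta N. \tag{9}
$$
For the first bound, condition on $b$ and apply Burkholder's inequality. For the second, apply it to the differences $(a_j^2-\sigma_j^2)b_{jj}+a_j\sum_{k<j}(b_{jk}+b_{kj})a_k$, and then again to the inner sums. We use (9) entrywise when the coefficients are $T$-vectors or $T\times T$ blocks.

We also need a central limit theorem for sums of independent vectors.

**Lemma 4.** *Let $w_j\in\mathbb R^T$ be deterministic, $g=\sum_ja_jw_j$ and $\hat C=\sum_j\sigma_j^2w_jw_j^\top$. Let $G\sim\mathcal N(0,C)$ and $\kappa=L+|C|+N^{-1}\sum_j|w_j|^4$. For tame $\psi$,*
$$
|\mathbb E\psi(g)-\mathbb E\psi(G)|\le\kappa^c\big(N^{-1/2}+|\hat C-C|\big).
$$

*Proof.* We have $|\hat C|\le\kappa^c$, and the vectors $g$, $g-a_jw_j$ and $G$ have $L^q$ norms at most $\kappa^c$. Take $G$ independent of $a$, and put $g_\lambda=\sqrt\lambda\,g+\sqrt{1-\lambda}\,G$. For $0<\lambda<1$, Gaussian integration by parts gives
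$$
2\frac{d}{d\lambda}\mathbb E\psi(g_\lambda)=\mathbb E\big[\lambda^{-1/2}g\cdot\nabla\psi(g_\lambda)-\operatorname{tr}\big(C\nabla^2\psi(g_\lambda)\big)\big]. \tag{10}
$$
If $g$ is replaced by a $\mathcal N(0,\hat C)$ vector, a second integration by parts turns the right side into $\mathbb E\operatorname{tr}((\hat C-C)\nabla^2\psi(g_\lambda))$. So replacing $C$ by $\hat C$ costs at most $\kappa^c|\hat C-C|$, and we may assume $C=\hat C$.

Discard the indices with $\sigma_j=0$ and work in the span of the remaining $w_j$, where $C$ is invertible. Put $\omega_j=(w_j^\top C^{-1}w_j)^{1/2}$, so that $\sum_j\sigma_j^2\omega_j^2\le T$.

Let $\mathbb E_\alpha$ denote expectation with $a_j$ frozen at $\alpha$, and put $F_j(\alpha)=\lambda^{-1/2}\mathbb E_\alpha[w_j\cdot\nabla\psi(g_\lambda)]$. The right side of (10) equals
$$
\sum_j\mathbb E\big[a_jF_j(a_j)-\sigma_j^2F_j'(a_j)\big]. \tag{11}
$$
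Differentiate once under the expectation and once on the density of $G$. This gives
$$
F_j''(\alpha)=\sqrt{\tfrac{\lambda}{1-\lambda}}\;\mathbb E_\alpha\big[(w_j^\top C^{-1}G)\;w_j^\top\nabla^2\psi(g_\lambda)w_j\big].
$$
By Cauchy–Schwarz and $|w_j|\le\kappa\sqrt N$,
$$
|F_j''(\alpha)|\le\kappa^c(1-\lambda)^{-1/2}\,\omega_j|w_j|^2(1+\sqrt N|\alpha|)^d .
$$
Expand $F_j$ and $F_j'$ at $0$. The terms involving $F_j(0)$ and $F'_j(0)$ have total expectation zero. So the $j$-th term of (11) is at most
$$
\mathbb E\Big[|a_j|\,(a_j^2+\sigma_j^2)\sup_{|\alpha|\le|a_j|}|F_j''(\alpha)|\Big]\le\frac{\kappa^c\,\sigma_j\omega_j|w_j|^2}{N\sqrt{1-\lambda}}
$$
in absolute value, again by Cauchy–Schwarz. Finally, $\sum_j\sigma_j\omega_j|w_j|^2\le\sqrt{TN\kappa}$. Integrate over $\lambda$. ∎

## 4. Muting one site

Fix a site $i$ and put $a_j=J_{ij}$. Call a quantity *free of $a$* if it is a function of the entries of $J$ outside row and column $i$. Let $\mathbf e$ be the $NT\times T$ block column with $I_T$ in block $i$ and zeros elsewhere. Let $\mathbf a=J\mathbf e$, whose blocks are $a_jI_T$.

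Let $f^\circ$ be $f$ with $f_i$ replaced by $0$. Then
$$
Jf(z)=Jf^\circ(z)+\mathbf a f_i(z_i). \tag{12}
$$
Let $y$ solve $y=Jf^\circ(y)$. The equations for $(y_j)_{j\ne i}$ form a closed system, so these blocks are free of $a$. The remaining block is the cavity field
$$
y_i=\sum_{j\ne i}a_jf_j(y_j). \tag{13}
$$

**Lemma 5.** *In any system, $|x-y|\prec1$, and $x_j,y_j\prec1$ for all $j$.*

*Proof.* Lemma 2, applied to $y$ and $0$, gives $|y|\prec\sqrt N$. Hence $|f^\circ(y)|\prec\sqrt N$, and $y_i\prec1$ by (9) and (13).

By (12), $(\mathrm{id}-Jf)(y)=-\mathbf af_i(y_i)\prec1$. So Lemma 2 gives $|x-y|\prec1$, and thus $x_i\prec1$. The site $i$ was arbitrary, so $x_j\prec1$ for every $j$. Then also $y_j\prec1$. ∎

For the rest of this section and in Section 5, the system is smooth. Let $D=Df(x)$ and $D^\circ=Df^\circ(y)$ be the block diagonal Jacobians. Their diagonal blocks are $D_j$ and $D_j^\circ$, and $D^\circ_i=0$. Define
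$$
R=D(I-JD)^{-1},\qquad R^\circ=D^\circ(I-JD^\circ)^{-1},\qquad V=(I-JD^\circ)^{-1}\mathbf a .
$$
By Lemma 2, these inverses and $(I-DJ)^{-1}$ have operator norm $\prec1$. So do $R$ and $R^\circ$. The block column $V$ is the linear response of the muted system to the output of site $i$.

**Lemma 6.**

1. *If $w=(w_j)_{j\ne i}$ is free of $a$ and $|w|\prec\beta$, then $\sum_{j\ne i}w_j^\top V_j\prec\beta N^{-1/2}$. In particular, $V_j\prec N^{-1/2}$ for $j\neq i$.*
2. *We have $|x-y-Vf_i(x_i)|\prec N^{-1/2}$. In particular, $x_j-y_j\prec N^{-1/2}$ for $j\ne i$.*
3. *The block $V_i$ is strictly lower triangular, and $V_i=\sum_jS_{ij}R_{jj}+O_\prec(N^{-1/2})$. In particular, $V_i\prec1$.*
4. *We have $R_{ii}=D_i(I-V_iD_i)^{-1}+O_\prec(N^{-1/2})$.*

*Proof.* **Part 1.** In $R^\circ=\sum_{k<T}D^\circ(JD^\circ)^k$, each $J$ stands between two copies of $D^\circ$, and $D_i^\circ=0$. So $R^\circ$ is free of $a$, and its $i$-th block row vanishes.

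It follows that the block rows $j\ne i$ of $(I-JD^\circ)^{-1}=I+JR^\circ$ are free of $a$. Thus $\sum_{j\ne i}w_j^\top V_j$ is a linear form in $a$ whose coefficient vector is free of $a$ and has norm $\prec\beta$. Apply (9).

**Part 2.** Put $\theta=f_i(x_i)\prec1$ and
$$
\zeta=f^\circ(y+V\theta)-f^\circ(y)-D^\circ V\theta .
$$
Then $\zeta_i=0$. For $j\ne i$, Taylor's formula and part 1 give $|\zeta_j|\le L^c|V_j|^2|\theta|^2\prec N^{-1}$. Hence $|\zeta|\prec N^{-1/2}$. By (12) and the definition of $V$,
$$
(\mathrm{id}-Jf^\circ)(x)=\mathbf a\theta,\qquad(\mathrm{id}-Jf^\circ)(y+V\theta)=\mathbf a\theta-J\zeta .
$$
Lemma 2 gives the claim. The dependence of $\theta$ on $a$ is harmless, since only its size was used.

**Part 3.** Since $V=\mathbf a+JR^\circ\mathbf a$ and $a_i=0$, we have $V_i=\sum_{j,k}a_ja_kR^\circ_{jk}$. Every block $R^\circ_{jk}$ is strictly lower triangular, so $V_i$ is too. As $|R^\circ|\prec\sqrt N$, (9) gives
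$$
V_i=\sum_jS_{ij}R^\circ_{jj}+O_\prec(N^{-1/2}).
$$
Put $\Delta=D-D^\circ$. Then $\Delta_i=D_i$, and $\Delta_j\prec N^{-1/2}$ for $j\ne i$ by part 2. So $|\Delta|\prec1$. The resolvent identity
$$
R-R^\circ=(I-DJ)^{-1}\Delta\,(I-JD^\circ)^{-1}
$$
gives $|R-R^\circ|\prec1$ in Frobenius norm. By Cauchy–Schwarz, $\sum_jS_{ij}|R_{jj}-R^\circ_{jj}|\prec N^{-1/2}$.

**Part 4.** Put $Q=(I-V_iD_i)^{-1}$, so $Q\prec1$ by Lemma 2. Consider the block column $\tilde V=\mathbf e+VD_iQ$. Its $i$-th block is $I+V_iD_iQ=Q$. Since $D^\circ\mathbf e=0$,
$$
(I-JD^\circ)\tilde V=\mathbf e+\mathbf aD_iQ,\qquad J\Delta\tilde V=\mathbf aD_iQ+J\Xi .
$$
Here $\Xi_i=0$ and $\Xi_j=\Delta_jV_jD_iQ\prec N^{-1}$ for $j\ne i$, so $|\Xi|\prec N^{-1/2}$.

Subtracting gives $(I-JD)\tilde V=\mathbf e-J\Xi$. Multiply by $R$ to get $D\tilde V=R\mathbf e-RJ\Xi$. The $i$-th block of this identity reads $D_iQ=R_{ii}+O_\prec(N^{-1/2})$. ∎

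The same expansion gives concentration.

**Lemma 7.** *For tame $\psi_j$, the sum $\Phi=\sum_j\psi_j(x_j)$ satisfies $\Phi-\mathbb E\Phi\prec\sqrt N$.*

*Proof.* Mute site $i$. Put $\Phi_i=\sum_{j\ne i}\psi_j(y_j)$, and $w_j=\nabla\psi_j(y_j)$ for $j\ne i$. These are free of $a$, and $|w|\prec\sqrt N$ by Lemma 5. Taylor's formula and Lemma 6(2) give
$$
\Phi-\Phi_i=\psi_i(x_i)+\sum_{j\ne i}\big(w_j^\top(x_j-y_j)+O_\prec(N^{-1})\big)=\sum_{j\ne i}w_j^\top V_j\,f_i(x_i)+O_\prec(1).
$$
By Lemma 6(1), $\Phi-\Phi_i\prec1$.

Let $\mathbb E_i$ denote conditional expectation given the leading $i\times i$ block of $J$. Then $\mathbb E_i\Phi_i=\mathbb E_{i-1}\Phi_i$. So the martingale differences of $\Phi$ satisfy
$$
(\mathbb E_i-\mathbb E_{i-1})\Phi=(\mathbb E_i-\mathbb E_{i-1})(\Phi-\Phi_i)\prec1 .
$$
Apply Burkholder's inequality. ∎

## 5. Proof of Theorem 3(a)

For each $i$, mute site $i$ and record
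$$
g_i=y_i,\qquad \hat B_i=V_i,\qquad \hat C_i=\sum_{j\ne i}S_{ij}f_j(y_j)f_j(y_j)^\top .
$$
For strictly lower triangular $B$, put
$$
\chi_j(z,B)=Df_j(z)\big(I-B\,Df_j(z)\big)^{-1}=\sum_{k<T}Df_j(z)\big(B\,Df_j(z)\big)^k .
$$
The chain rule gives $D\varphi_j(G_j)=\chi_j(X_j,B_j)$.

Now compare the two columns below. The right column is (5). The left column holds up to errors $O_\prec(N^{-1/2})$. Its first and third lines follow from Lemma 6(2), and its second line from Lemma 6(3) and (4).
$$
\begin{aligned}
x_i&\approx g_i+\hat B_if_i(x_i), & X_i&=G_i+B_if_i(X_i),\\
\hat B_i&\approx\sum_jS_{ij}\,\chi_j(x_j,\hat B_j), & B_i&=\sum_jS_{ij}\,\mathbb E\chi_j(X_j,B_j),\\
\hat C_i&\approx\sum_jS_{ij}\,f_j(x_j)f_j(x_j)^\top,\qquad & C_i&=\sum_jS_{ij}\,\mathbb Ef_j(X_j)f_j(X_j)^\top .
\end{aligned}\tag{14}
$$
We prove (7), (8) and
$$
\hat B_i-B_i\prec N^{-1/2},\qquad\hat C_i-C_i\prec N^{-1/2} \tag{15}
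$$
together, by induction on $T$.

**Step 1: the bounds (15).** If $T=1$, the $f_j$ are constant. Then $\hat B_i=B_i=0$ and $\hat C_i=C_i$.

Let $T>1$. Deleting the last time coordinate gives a smooth system of horizon $T-1$. By causality, the vectors and matrices in (14) for that system are the truncations of ours.

Both $f_j(z)$ and $\chi_j(z,B)$ depend only on the first $T-1$ coordinates of $z$. Moreover, $\chi_j(z,B)$ is a polynomial in the leading $(T-1)\times(T-1)$ block of $B$, because the last columns of $B$ and $Df_j(z)$ vanish. So (15) at horizon $T-1$ gives
$$
\chi_j(x_j,\hat B_j)=\chi_j(x_j,B_j)+O_\prec(N^{-1/2}).
$$
The entries of $NS_{ij}\chi_j(\cdot,B_j)$ and $NS_{ij}f_jf_j^\top$ are deterministic tame functions of $T-1$ variables. This is the only use of the third derivatives of $f_j$. Apply (8) at horizon $T-1$ to these functions. The last two lines of (14) then give (15).

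**Step 2: the bounds (7) and (8).** By (15) and the first line of (14),
$$
(\mathrm{id}-B_if_i)(x_i)=g_i+O_\prec(N^{-1/2}).
$$
Hence $x_i=\Gamma_i(g_i)+O_\prec(N^{-1/2})$ by (6). With Lemma 5, this gives
$$
\psi_i(x_i)=(\psi_i\circ\Gamma_i)(g_i)+O_\prec(N^{-1/2}),
$$
and $\psi_i\circ\Gamma_i$ is tame.

Condition on the entries of $J$ outside row and column $i$. By (13), Lemma 4 applies to $g_i$ with $w_j=f_j^\circ(y_j)$, $\hat C=\hat C_i$ and $C=C_i$. Here $\kappa\prec1$ by Lemma 5 and (6). Taking expectations and using (15) proves (7). Lemma 7 then gives (8). ∎

## 6. Proof of Theorem 3(b)

We will smooth $f$. By Lemma 2 this changes $x$ only slightly. The next lemma lets us apply the same argument to the state evolution.

Let $(\gamma_{jk})_{j\in[N],\,k\in\mathbb N}$ be independent standard Gaussians. Let $\mathcal H$ be the $L^2$ space of the $\sigma$-field they generate. The map $f$ acts pointwise on $(\mathcal H^N)^T$, where it is causal and $L$-Lipschitz.

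**Lemma 8.** *There is an operator $\mathcal J$ on $\mathcal H^N$, depending only on $S$, with $\|\mathcal J\|\le2L$ and the following property. For every system with variances $S$, the solution of $X=\mathcal Jf(X)$ has, at each site $i$, the law of $X_i$ in (5).*

*Proof.* Choose an orthonormal basis $(e_k)$ of $\mathcal H$, and define $U_j:\mathcal H\to\mathcal H$ by $U_je_k=\gamma_{jk}$. Then $U_i^*U_j=\mathbf 1_{i=j}\,\mathrm{id}$. The elements of the ranges of the $U_j$ are centered and jointly Gaussian. Define $\mathcal U$ on $\mathcal H^N$ as follows; its adjoint is shown alongside:
$$
(\mathcal UF)_i=\sum_j\sqrt{S_{ij}}\,U_jF_j,\qquad(\mathcal U^*F)_i=\sum_j\sqrt{S_{ij}}\,U_i^*F_j .
$$
We have $|\mathcal UF|^2=\sum_{i,j}S_{ij}|F_j|^2\le L^2|F|^2$. Put $\mathcal J=\mathcal U+\mathcal U^*$.

Let $X=\mathcal Jf(X)$, and put $F=f(X)$ and $G=\mathcal UF$. Then $G_i$ is centered Gaussian with covariance $\sum_jS_{ij}\mathbb EF_jF_j^\top$. We show by induction on $s$ that, in the first $s$ time coordinates, $G_i$ has covariance $C_i$ and $X_i=\Gamma_i(G_i)$.

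Suppose this holds for $s-1$, which is vacuous when $s=1$. Then $F_j^r=\varphi_j^r(G_j)$ for $r\le s$. This gives the covariance claim for $s$.

Let $b_j=\mathbb E\nabla\varphi_j^s(G_j)$ be the vector used in (5). By (4), the variable $F_j^s-\sum_{r<s}b_j^rG_j^r$ is orthogonal to every $\gamma_{ik}$. So $U_i^*$ annihilates it. Also $U_i^*G_j^r=\sqrt{S_{ij}}\,F_i^r$. Therefore
$$
X_i^s-G_i^s=(\mathcal U^*F^s)_i=\sum_{r<s}\sum_jS_{ij}\,b_j^r\,F_i^r=\big(B_if_i(X_i)\big)^s .
$$
This completes the induction. ∎

*Proof of Theorem 3(b).* Subtracting constants, assume $\psi_i(0)=0$. Let $0<\varepsilon\le1$. Convolve $f_i$ and $\psi_i$ with a fixed smooth compactly supported probability density, rescaled to the ball of radius $\varepsilon$. Call the results $f_i^\varepsilon$ and $\psi_i^\varepsilon$.

Each $f_i^\varepsilon$ is causal and $L$-Lipschitz, and $|f_i^\varepsilon-f_i|\le L\varepsilon$. So $f^\varepsilon$ defines a system with constant $2L$. It also defines a smooth system with constant $(L/\varepsilon)^c$, for which the $\psi_i^\varepsilon$ are tame. Let $x^\varepsilon$ and $X^\varepsilon$ be its solution and state evolution. By (8),
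$$
\Big\|\frac1N\sum_i\big(\psi_i^\varepsilon(x_i^\varepsilon)-\mathbb E\psi_i^\varepsilon(X_i^\varepsilon)\big)\Big\|_{L^q}\le(L/\varepsilon)^{c_1}N^{-1/2} \tag{16}
$$
for some $c_1=c_1(T,d,q)$.

Realize $X$ and $X^\varepsilon$ through the same operator $\mathcal J$ of Lemma 8. Then
$$
(\mathrm{id}-Jf)(x^\varepsilon)=J(f^\varepsilon-f)(x^\varepsilon),\qquad(\mathrm{id}-\mathcal Jf)(X^\varepsilon)=\mathcal J(f^\varepsilon-f)(X^\varepsilon).
$$
Lemma 2, applied with $H=\mathbb R^N$ and with $H=\mathcal H^N$, gives
$$
\frac1N\sum_i|x_i-x_i^\varepsilon|^2\prec\varepsilon^2,\qquad\frac1N\sum_i\mathbb E|X_i-X_i^\varepsilon|^2\prec\varepsilon^2 .
$$
Lemma 5 and (6) need no smoothness, so $x_i,x_i^\varepsilon,X_i,X_i^\varepsilon\prec1$. These bounds and the last display are uniform in $\varepsilon$. Moreover,
$$
|\psi_i(z)-\psi_i^\varepsilon(z')|\le L^c(1+|z|+|z'|)^d\,(|z-z'|+\varepsilon).
$$
By Cauchy–Schwarz, removing every $\varepsilon$ from the left side of (16) changes it by at most $L^c\varepsilon$. The choice $\varepsilon=N^{-1/(2c_1+2)}$ gives a total error of at most $L^cN^{-1/(2c_1+2)}$. This proves Theorem 3(b), and with it Theorem 1. ∎
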